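# Confidence Sets and Hypothesis Testing with Oracle Power from a Nearly Linear Number of Simulations

Claude

*Autonomous unpublished manuscript*

## Abstract

Likelihood-free inference (LFI) by classification learns how a single event at parameter $\theta$ compares with a reference distribution $G$. To analyze $n$ events one also needs normalizing constants and critical values, and these must be simulated. Errors in the normalization are multiplied by $n$, so the usual Monte Carlo likelihood can require order $n^2$ simulations. We show that a nearly linear number is enough in every model whose odds are bounded by a constant $K$. We make no assumption on smoothness, identifiability, or the dimension of the parameter or the data.

From $O(nK\log^2(nK))$ draws from $G$ we build a surrogate likelihood. Its posterior draws and Bayes factors are distributed, up to a small relative error, like those of an *exact* likelihood for a data set that is at least as informative as $(1-\varepsilon)n$ events. As a result, one table of simulations gives confidence sets that have finite-sample coverage at every parameter value and nearly the smallest expected size attainable with the likelihood in hand. We prove that order $nK$ draws are necessary. When the odds are learned, an excess cross entropy of $o(1/n)$ suffices for our procedure, whereas exactly calibrated sums of log-odds can fail whenever it is much larger than $1/n^2$.

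## 1. Introduction

Many scientific models can be simulated but have no tractable density. Dalmasso, Izbicki and Lee (2020) asked whether such models still admit valid and powerful frequentist inference. Their method, `ACORE`, trains a classifier to separate the simulator $F_\theta$ from a reference distribution $G$, adds the estimated log-odds over the $n$ observed events, and learns critical values by quantile regression. They proved that level and power converge when $\Theta$ is finite and the simulation budgets tend to infinity. They left open the effect of $G$, the scaling with dimension, and the relation between classifier loss and power.

A quantitative answer has to deal with normalization. If the odds at $\theta$ are off by a factor $1+b(\theta)$, the likelihood is off by about $e^{nb(\theta)}$. Estimating the normalizing constant from $N$ draws leaves an error of order $n/\sqrt N$ in the log-likelihood, which is small only when $N\gg n^2$. In regular models of fixed dimension most of this error cancels between nearby parameters. In flexible models it need not cancel. Calibration then restores the level of a test but not its power.

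We would therefore like a procedure that

- is *valid* at every parameter value for a finite budget,
- has nearly the *power* of the best test that knows the likelihood,
- needs *no regularity* in $\theta$ and pays nothing for dimension, and
- uses about as many simulated events as there are *observed* events.

We construct such a procedure, Masked Odds Ratio Emulation (`MORE`). It does not make the Monte Carlo error small. It shapes the error so that it has almost the same law as the sampling noise of a slightly degraded experiment, in which a few observed events are hidden among reference events. Inference based on the surrogate then behaves like exact inference in that experiment.

There are three main results.

1. **Emulation** (Theorem 3.1). Any procedure that uses the likelihood through a fixed number of posterior draws and slightly noisy marginal likelihoods can be run on the surrogate. The probability of every outcome is preserved up to a factor $e^{\pm\delta}$, at a cost polylogarithmic in $1/\delta$.
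2. **Confidence sets** (Theorem 3.3 and Corollary 3.4). A budget of $O(nK\log^2(nK))$ gives finite-sample coverage and nearly optimal expected size. Learned odds add a term of order $\sqrt{nK\mathcal E}$ to the size, where $\mathcal E$ is the excess cross entropy.
3. **Optimality** (Theorem 3.5). No method attains this guarantee with fewer than order $nK$ draws from $G$.

Section 4 shows that the standard statistics are quadratically worse. Section 5 treats searches for a signal over a simulated background. There, for expected log-evidence, we remove the logarithms and find the sharp constant for weak signals.

### 1.1 Related Work

Classifier-based likelihood ratios were brought to frequentist LFI by Cranmer et al. (2015). `ACORE` was extended to Bayes factor statistics by Dalmasso et al. (2024), and related methods are used by the ATLAS Collaboration (2025). Gerber and Polyanskiy (2024) find minimax trade-offs between simulated and observed samples for two hypotheses in specific nonparametric classes. Forré and Brenner (2026), Cortinovis et al. (2026) and Dombowsky et al. (2026) obtain valid e-values by normalizing against simulated draws. Ramdas (2026) studies optimal first-order growth rates for two-sample betting.

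Normalization by simulation goes back to Geyer and Thompson (1992), and its classification counterpart is noise-contrastive estimation (Gutmann and Hyvärinen, 2012). Riou-Durand and Chopin (2018) and Sonobe et al. (2026) give asymptotic theory with $N$ proportional to $n$ in regular parametric models.

The question of linear versus quadratic cost has been posed most directly for selection effects in gravitational-wave astronomy. Essick and Farr (2022) derive a linear scaling under a local approximation. Talbot and Golomb (2023) measure exponents of 1.6 and 1.9 in realistic models. Heinzel and Vitale (2025) correct the leading bias of the likelihood and observe that even an unbiased likelihood leaves the posterior biased. Our results apply to the normalization term of that problem when the weights are functions of the recorded event.

We use several known ideas. Products of affine factors appear in the Poisson estimator (Beskos et al., 2006). Perturbing the data so that an approximate likelihood becomes exact is the principle of noisy ABC (Fearnhead and Prangle, 2012). Matching moments on alternating Chebyshev nodes is a standard device in minimax lower bounds (Cai and Low, 2011; Wu and Yang, 2016). We compare laws by Lindeberg replacement (Chatterjee, 2006) and calibrate with Monte Carlo rank tests (Dwass, 1957; Dufour, 2006).

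**Novelty.** The new step is to place simulated events on the even Chebyshev nodes and masked observations on the odd ones, which turns normalization error into legitimate sampling noise. We know of no earlier subquadratic budget that recovers the power of likelihood-based tests, or the calibration of posteriors, uniformly over all models with bounded odds.

**Notation.** All spaces are standard Borel and all maps are jointly measurable. We write $Gf=\int f\,dG$, and $\mathrm{PPP}(\mu)$ for the Poisson process with intensity $\mu$. For finite measures, $H(\mu,\nu)^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. Two laws are *$\delta$-close* if the probabilities they give to any event are within a factor $e^{\delta}$ of each other.

## 2. Statistical Inference with a Known Likelihood

We first describe the benchmarks.

**Power and expected size.** For each $\theta_0\in\Theta$, fix a probability measure $\Lambda_{\theta_0}$ on the alternatives. It may be global or concentrated near $\theta_0$. Let $\beta_m(\theta_0)$ be the largest power of a level $\alpha$ test of
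$$F_{\theta_0}^m\quad\text{versus}\quad \int F_\theta^m\,\Lambda_{\theta_0}(d\theta).$$
Inverting level $\alpha$ tests gives a $1-\alpha$ confidence set $R$. Take $\Lambda_{\theta_0}=\pi$ for all $\theta_0$, and measure size by $\pi(R)$ with the true parameter drawn from $\pi$. By Fubini's theorem (Pratt, 1961), every valid confidence set based on $m$ events has expected size at least
$$V_m=\int\big(1-\beta_m(\theta_0)\big)\,\pi(d\theta_0).$$

**Poisson experiments.** Our construction is most natural when the number of events is random. Let $r_\theta:\mathcal X\to[0,K]$ with $K\ge1$, put $f_\theta=r_\theta-1$, and let $G$ be a probability measure. The experiment with *exposure* $n$ observes $\mathcal D\sim\mathrm{PPP}(n r_\theta G)$. Relative to $\mathrm{PPP}(nG)$, its likelihood is
$$e^{-nGf_\theta}\prod_{x\in\mathcal D}\big(1+f_\theta(x)\big).$$
The product can be evaluated from the odds. The exponential cannot, because $G$ is available only through simulation.

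**Likelihood queries.** Let $\ell\ge0$ be a bounded function on $\Theta$. A *query at resolution* $\eta\in(0,1]$ submits a probability measure $\Lambda$ and receives
$$\theta'\sim\frac{\ell\,d\Lambda}{\int\ell\,d\Lambda}\qquad\text{and}\qquad \log\int\ell\,d\Lambda+\eta\,\xi .$$
Here $\xi$ is independent noise with density $1/(\pi\cosh\xi)$. If the integral is zero, the answer is a dummy point and $-\infty$.

A *$k$-query procedure* makes $k$ queries, which may be randomized and chosen adaptively. Its *transcript* consists of its random seed and the answers. Posterior sampling, likelihood ratios and Bayes factors with integrated nuisance parameters all fit this description.

## 3. `MORE`: Masked Odds Ratio Emulation

### 3.1 Emulating the Likelihood

**Nodes and weights.** Fix $n\ge1$, an integer $k\ge1$, and $\varepsilon,\delta,\eta\in(0,1]$. Set
$$A=\frac{nkK}{\eta},\qquad L=\Big\lceil\log_2\frac{8A}{\delta}\Big\rceil .$$
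For $j=0,\dots,L$, define
$$t_j=\frac{\eta}{12kK}\Big(\sin^2\frac{j\pi}{2L}-\frac{\varepsilon}{4L^2}\Big),\qquad \lambda_j=\prod_{i\ne j}\frac{t_i}{t_i-t_j},\qquad \mu_j=n\Big|\frac{\lambda_j}{t_j}\Big| .$$
The $\lambda_j$ are the Lagrange weights for interpolation at $0$. For odd $j$, let $p_j=\lambda_j/(1-t_j)$. Lemma A.1 shows that the $p_j$ are positive and sum to at most $\varepsilon$.

> **Algorithm 1.** Construct the surrogate likelihood.
>
> **Require:** events $\mathcal D$; odds $r$; a sampler for $G$.
>
> 1. Mark each event of $\mathcal D$ independently. Give it the mark $t_j$ with probability $p_j$ for odd $j$, and the mark $1$ otherwise. Call the marked events $\mathcal D^\circ$.
> 2. For each even $j$, simulate $\mathrm{PPP}(\mu_jG)$ and give its points the mark $t_j$. Call the union $\mathcal T$.
> 3. Return $\displaystyle\widehat\ell(\theta)=\prod_{(x,t)\in\mathcal D^\circ\cup\mathcal T}\big(1+t f_\theta(x)\big)$.

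**The masked experiment.** The following experiment is used only in the analysis. For each *odd* $j$, add to $\mathcal D^\circ$ an independent $\mathrm{PPP}(\mu_jG)$ with mark $t_j$, and forget which points were added. Call the result $\widetilde{\mathcal D}$, and put
$$\widetilde\ell(\theta)=e^{-nGf_\theta}\prod_{(x,t)\in\widetilde{\mathcal D}}\big(1+tf_\theta(x)\big).$$

**Theoretical guarantees.** The functions $\widehat\ell$ and $\widetilde\ell$ need not be close at any point. Our main theorem says that queries cannot tell them apart.

**Theorem 3.1 (Emulation).** *For every $\Theta$, $\mathcal X$, $G$ and $r:\Theta\times\mathcal X\to[0,K]$:*

*(i) Algorithm 1 uses a Poisson number of draws from $G$, with mean at most $60AL^2/\varepsilon$.*

*(ii) If $\mathcal D\sim\mathrm{PPP}(nr_\theta G)$, then $\widetilde\ell$ is the exact likelihood of $\widetilde{\mathcal D}$. The points of $\widetilde{\mathcal D}$ with mark $1$ form the original experiment with exposure at least $(1-\varepsilon)n$.*

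*(iii) Conditionally on any value of $\mathcal D^\circ$, the transcripts of any $k$-query procedure at resolution $\eta$, run on $\widehat\ell$ and on $\widetilde\ell$, have $\delta$-close laws.*

Part (iii) makes no assumption on how the data arose. It therefore holds under each $\theta$, and also when the model is wrong. Since the error is relative, it covers arbitrarily small tail probabilities.

The idea of the proof is short. Let $v(t)$ be the probability of a given outcome after the likelihood is multiplied by $1+tf_\theta(x)$. Then $v$ is analytic in a disc whose radius does not depend on the model. A simulated point with mark $t_j$ contributes $v(t_j)-v(0)$, and the unavailable exponential contributes $-v'(0)$. Chebyshev interpolation expresses the derivative through these differences with exponentially small error. The coefficients of one sign are realized by simulation. Those of the other sign are absorbed by masking.

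**Corollary 3.2.** *Let $\mathcal D\sim\mathrm{PPP}(nr_\theta G)$.*

*(a) Let $\theta\sim\pi$, and draw $\theta_1,\dots,\theta_k$ independently from the law proportional to $\widehat\ell\,d\pi$. The law of $(\theta,\theta_1,\dots,\theta_k)$ is $\delta$-close to an exchangeable law. For $g\in L^2(\pi)$, the mean squared error of $k^{-1}\sum_i g(\theta_i)$ is at most $e^\delta(1+1/k)$ times the Bayes risk for $g(\theta)$ at exposure $(1-\varepsilon)n$ with $G$ known.*

*(b) Take $k=2$ and $\eta\le1/2$. Query two priors $\Lambda_1$ and $\Lambda_0$, and reject $\Lambda_0$ when the difference of the returned values exceeds $c\in\mathbb R$. Let $a$ and $b$ be the type I and type II errors, averaged over these priors. If $a'$ and $b'$ are the errors of any test at exposure $(1-\varepsilon)n$ with $G$ known, then*
$$b+e^ca\le e^\delta(1+4\eta)\,(b'+e^ca').$$

Part (a) says that the rank of the truth among the posterior draws is uniform up to a factor $e^{\pm\delta}$, for every prior and every functional, with ties broken at random. Part (b) is a Neyman–Pearson lemma that holds at all thresholds with the same budget.

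### 3.2 Confidence Sets

We return to $n$ i.i.d. events from $F_\theta$. We are given a function $w:\Theta\times\mathcal X\to[0,1]$ and a number $K\ge1$. We call the odds *exact* if
$$F_\theta=\frac{w_\theta G}{Gw_\theta}\quad\text{and}\quad Gw_\theta\ge \frac1K\quad\text{for all }\theta .$$
The constants $Gw_\theta$ are unknown. For general $w$, we measure the error by
$$h(\theta)=H\Big(F_\theta,\ \frac{w_\theta G}{\max(Gw_\theta,1/K)}\Big),$$
which is zero for exact odds.

> **Algorithm 2.** Construct a $1-\alpha$ confidence set.
>
> **Require:** $n$ events; $w$ and $K$; weights $\Lambda_{\theta_0}$; $\alpha,\varepsilon\in(0,1)$. Put $s=\alpha\varepsilon/25$ and $J=\lceil s^{-3}\rceil$.
>
> *The randomized statistic $\tau(\cdot\,;\theta_0)$ of a data set:*
>
> 1. Let $\widehat Z_\theta$ be the mean of $w_\theta$ over a pilot sample of $\lceil nK/s^2\rceil$ draws from $G$. Set $r_\theta=w_\theta/\max(\widehat Z_\theta,1/K)$.
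> 2. Draw $M\sim\mathrm{Poisson}((1-s)n)$ and keep the first $\min(M,n)$ events.
> 3. Run Algorithm 1 with exposure $(1-s)n$, with $k=2$, and with its three tolerances equal to $s$.
> 4. Query $\Lambda_{\theta_0}$ and the point mass at $\theta_0$. Let $\tau$ be the first value minus the second, with $\tau=-\infty$ if the first is $-\infty$.
>
> *Calibration and inversion:*
>
> 5. Obtain $J$ data sets of size $n$ from $F_{\theta_0}$ in one of two ways.
>    - (S) Call the simulator at $\theta_0$.
>    - (T) If the odds are exact, take $J$ blocks of $\lceil2nK\rceil$ draws from $G$. Accept each draw $x$ with probability $w_{\theta_0}(x)$, and keep the first $n$ accepted draws of each block.
> 6. Compute $\tau_0$ from the observed data and $\tau_1,\dots,\tau_J$ from these data sets, with independent randomness for each. Break ties with independent uniform variables. A block with fewer than $n$ acceptances ranks above $\tau_0$.
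> 7. Return the set $R$ of all $\theta_0$ for which $1+\#\{j\ge1:\tau_j\text{ ranks above }\tau_0\}>\alpha(J+1)$.

None of the draws from $G$ depends on $\theta_0$ or on the data. Under option (T), one table simulated in advance serves the whole parameter space. All probabilities below include the randomness of the simulations.

**Theorem 3.3.** *Let $n\ge s^{-3}$ and $m=\lfloor(1-\varepsilon)n\rfloor$.*

*(i) For every $\theta$, $\ \mathbb P_\theta(\theta\in R)\ge1-\alpha$. Under option (S), this holds for arbitrary $w$.*

*(ii) For every $\theta_0$,*
$$\int\mathbb P_\theta(\theta_0\notin R)\,\Lambda_{\theta_0}(d\theta)\ \ge\ \beta_m(\theta_0)-\varepsilon-\frac{8\sqrt n}{\alpha}\Big(h(\theta_0)+\int h\,d\Lambda_{\theta_0}\Big).$$

*(iii) The expected total number of draws from $G$ is at most $C(\alpha,\varepsilon)\,nK\log^2(nK)$. Option (S) also uses $Jn$ simulator calls for each tested value.*

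**The role of the classifier.** Suppose $F_\theta\ll G$. Train a classifier to separate $F_\theta$ from $G$, with balanced labels and $\theta\sim\pi$, as in `ACORE`. Let its estimated odds $\widehat o$ take values in $[0,K]$, and let $\mathcal E$ be its cross entropy minus that of the Bayes classifier.

**Corollary 3.4.** *Under the conditions of Theorem 3.3, take $w=\widehat o/K$, $\Lambda_{\theta_0}=\pi$ and option (S). Then $R$ has coverage at least $1-\alpha$ at every $\theta$, and*
$$\mathbb E\,\pi(R)\ \le\ V_m+\varepsilon+\frac{64}{\alpha}\sqrt{nK\mathcal E}.$$
*For exact odds, $\mathbb E\,\pi(R)\le V_m+\varepsilon$ under either option.*

### 3.3 How Many Simulations Are Necessary?

The budget in Theorem 3.3 is optimal in both $n$ and $K$, up to the squared logarithm.

**Theorem 3.5.** *For each $\alpha\in(0,1)$ there are $\varepsilon,c>0$ and $n_0$ with the following property. For $n\ge n_0$ and $K\ge2$, there are $w$, $\theta_0$ and $\Lambda_{\theta_0}$, with $|\Theta|=3$ and $|\mathcal X|=5$, such that the statement below holds.*

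*Suppose a test uses $n$ events and a possibly adaptive number of draws from $G$. Suppose it has level $\alpha$ and average power at least $\beta_{\lfloor(1-\varepsilon)n\rfloor}(\theta_0)-\varepsilon$ in the model $F_\theta=w_\theta G/Gw_\theta$, for every $G$ with $\min_\theta Gw_\theta\ge1/K$. Then for some such $G$ and some $\theta$, it uses at least $cnK$ draws in expectation.*

For $K=2$, a draw from any $F_\theta$ costs at most two draws from $G$ on average. Hence order $n$ simulations are also necessary for methods that call the simulator at adaptively chosen parameters.

## 4. Toy Examples

Two examples show that accurate critical values do not rescue the usual statistics. In both, an event contains a sign $z$ that is uniform under $G$. The null is $F_0=G$, and $a>0$ is fixed.

**Classifier offsets.** Let $\Theta=\{0,+,-\}$, with true odds $o_\pm=1\pm az/\sqrt n$ and $\Lambda$ uniform on $\{+,-\}$. The classifier is perfect except that it reports $e^{b_n}o_-$ in place of $o_-$. Its excess cross entropy is at most $b_n^2/8$.

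**Plug-in normalization.** Now an event is a pair $(z,i)$, uniform on $\{\pm1\}\times\{1,\dots,d\}$ under $G$. The alternatives have unnormalized odds
$$o_+=1+\frac{az}{\sqrt n},\qquad o_\sigma=\Big(1-\frac{az}{\sqrt n}\Big)\Big(1+\frac{\sigma_i}2\Big),\quad\sigma\in\{\pm1\}^d .$$
The measure $\Lambda$ gives mass $1/2$ to $+$ and spreads the rest uniformly. For $n\ge4a^2$, the odds $w=o/3$ are exact with $K=6$. The plug-in Bayes factor replaces each $Go_\theta$ by its mean over a table of $N$ draws.

**Proposition 4.1.** *Give each statistic below its exact level $\alpha$ critical value, conditionally on the classifier or the table. The limit superior of its average power is at most $(1+\alpha)/2$ for:*

*(a) the `ACORE` likelihood ratio statistic and the Bayes factor in the first example, if $nb_n\to\infty$;*

*(b) the plug-in Bayes factor in the second example, if $N=o(n^2)$ and $d/(n+N)^2\to\infty$.*

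*In both examples, $\liminf_n\beta_{\lfloor(1-\varepsilon)n\rfloor}(0)$ tends to $1$ as $a\to\infty$.*

So the usual statistics can fail when $n^2\mathcal E\to\infty$ arbitrarily slowly, or when $N=o(n^2)$. `MORE` needs only $n\mathcal E\to0$ and $N$ of order $n\log^2n$. The scale $1/n$ in Corollary 3.4 cannot be relaxed. In the first example the constant classifier has $\mathcal E=O(1/n)$, and it carries no information.

## 5. Signal Detection in High Energy Physics

In a search for new physics, the background is often known only through a simulation or a control region. Let $G$ now be an unknown finite measure. We observe independent processes
$$\mathcal D\sim\mathrm{PPP}(nr_\theta G),\qquad\mathcal T\sim\mathrm{PPP}(NG),$$
and test the background-only hypothesis $r\equiv1$ against a prior $\Lambda$ on distortions. The counting experiment of Dalmasso et al. (2020) is the case in which $\mathcal X$ has one point, with the signal measured relative to the background.

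An analyst who knows $G$ and observes $\mathcal D'\sim\mathrm{PPP}(mr_\theta G)$ would use
$$\mathrm{BF}_m=\int e^{-mGf_{\vartheta}}\prod_{x\in\mathcal D'}\big(1+f_{\vartheta}(x)\big)\,\Lambda(d\vartheta).$$
We use a simpler relative of Algorithm 1, with one mark for each sample:
$$E=\int\prod_{x\in\mathcal D}\Big(1+\frac mnf_\vartheta(x)\Big)\prod_{y\in\mathcal T}\Big(1-\frac mNf_\vartheta(y)\Big)\,\Lambda(d\vartheta).$$

**Theorem 5.1.** *Suppose $\rho\le r_\theta\le K$ for all $\theta$, where $0<\rho\le1\le K$. Define $m$ by*
$$\frac1m=\frac1n+\frac{K^2}{\rho N}.$$
*For every $G$ and $\Lambda$, the statistic $E$ is positive and has mean $1$ under the null. Moreover, for every $\theta$,*
$$\mathbb E_\theta\log E\ \ge\ \mathbb E_\theta\log\mathrm{BF}_m .$$
*As $\rho,K\to1$, we have $m\to nN/(n+N)$. For any fixed larger $m$, and $\rho<1<K$, no nonnegative statistic with null mean at most $1$ for all $G$ satisfies this inequality in all such models.*

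By Markov's inequality, rejecting when $E\ge1/\alpha$ is valid at every level, with no calibration runs. For weak distortions, the effective sample size $nN/(n+N)$ of the two-sample $z$-test thus governs arbitrary signal families.

## 6. Conclusions

Once the odds against a reference distribution are available, about $nK$ further simulations recover the power of likelihood-based tests and the calibration of posteriors. This number is optimal for tests up to logarithms. The reference distribution enters the cost only through $K$, and the dimensions of $\Theta$ and $\mathcal X$ do not otherwise appear.

The results have limits. They count simulations and do not bound the cost of integrating over $\Theta$ or of training the classifier. The bound $K$ can be large when $G$ overlaps poorly with the model, and Theorem 3.5 shows that this cost is real. The constants in Section 3 are large and have not been optimized. Maximization over $\theta$ is not a query in our sense. Projecting $R$ handles nuisance parameters validly, but we claim optimality in their presence only when they are integrated out, as in Corollary 3.2. We do not know whether the squared logarithm is necessary.

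## References

- ATLAS Collaboration (2025). An implementation of neural simulation-based inference for parameter estimation in ATLAS. *Rep. Prog. Phys.* 88.
- Beskos, Papaspiliopoulos, Roberts and Fearnhead (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. *JRSS B* 68.
- Cai and Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39.
- Chatterjee (2006). A generalization of the Lindeberg principle. *Ann. Probab.* 34.
- Cortinovis, Battaglia and Caron (2026). SLICE: Sequential likelihood-free inference via conformal e-values. arXiv:2610.13855.
- Cranmer, Pavez and Louppe (2015). Approximating likelihood ratios with calibrated discriminative classifiers. arXiv:1506.02169.
- Dalmasso, Izbicki and Lee (2020). Confidence sets and hypothesis testing in a likelihood-free inference setting. *ICML*.
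- Dalmasso, Masserano, Zhao, Izbicki and Lee (2024). Likelihood-free frequentist inference. *Electron. J. Statist.* 18.
- Dombowsky, Engelhardt and Ramdas (2026). Besag–Clifford e-values for unnormalized testing. arXiv:2603.15845.
- Dufour (2006). Monte Carlo tests with nuisance parameters. *J. Econometrics* 133.
- Dwass (1957). Modified randomization tests for nonparametric hypotheses. *Ann. Math. Statist.* 28.
- Essick and Farr (2022). Precision requirements for Monte Carlo sums within hierarchical Bayesian inference. arXiv:2204.00461.
- Fearnhead and Prangle (2012). Constructing summary statistics for approximate Bayesian computation. *JRSS B* 74.
- Forré and Brenner (2026). Anytime-valid simulation-based hypothesis testing. arXiv:2610.08210.
- Gerber and Polyanskiy (2024). Likelihood-free hypothesis testing. *IEEE Trans. Inf. Theory* 70.
- Geyer and Thompson (1992). Constrained Monte Carlo maximum likelihood for dependent data. *JRSS B* 54.
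- Gutmann and Hyvärinen (2012). Noise-contrastive estimation of unnormalized statistical models. *JMLR* 13.
- Heinzel and Vitale (2025). When (not) to trust Monte Carlo approximations for hierarchical Bayesian inference. arXiv:2509.07221.
- Pratt (1961). Length of confidence intervals. *JASA* 56.
- Ramdas (2026). Log-optimal two-sample testing by betting. arXiv:2611.19062.
- Riou-Durand and Chopin (2018). Noise contrastive estimation: asymptotics, comparison with MC-MLE. arXiv:1801.10381.
- Sonobe, Sugasawa, Mochihashi and Matsuda (2026). Contrastive Bayesian inference for unnormalized models. arXiv:2603.09306.
- Talbot and Golomb (2023). Growing pains: understanding the impact of likelihood uncertainty on hierarchical Bayesian inference for gravitational-wave astronomy. arXiv:2304.06138.
- Wu and Yang (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory* 62.

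# Supplementary Material

## A. Proofs

Put $\kappa=\eta/(4k)$ and $\omega=\eta/(12kK)$, so that $3\omega K=\kappa$.

**Lemma A.1.** *We have $t_0<0<t_1<\dots<t_L$ and $|t_j|\le\omega$. The ratio $\lambda_j/t_j$ is negative for even $j$ and positive for odd $j$. Moreover,*
$$\sum_{j\text{ odd}}p_j\le\varepsilon,\qquad\sum_{j\text{ even}}\mu_j\le\frac{60AL^2}{\varepsilon}.$$
*If $q$ is analytic on the closed disc $|z|\le3\omega$, then*
$$\Big|q(0)-\sum_{j=0}^L\lambda_jq(t_j)\Big|\le2^{-L-1}\max_{|z|=3\omega}|q(z)|.\tag{1}$$

*Proof.* Write $x_j=\sin^2(j\pi/2L)$ and $x_*=\varepsilon/(4L^2)$, so that $t_j=\omega(x_j-x_*)$. Since $x_1\ge1/L^2$, we have $t_j\ge3\omega/(4L^2)$ for $j\ge1$. The product formula gives $0<\lambda_0<1$, and shows that $\lambda_j$ has sign $(-1)^{j-1}$ for $j\ge1$. This proves the claims about signs.

Let $T$ be the polynomial of degree $L$ with $T(\sin^2\varphi)=\cos2L\varphi$. Then $T(x_j)=(-1)^j$. Interpolation at $x_*$ is exact for $T$, so $T(x_*)=\lambda_0-\sum_{j\ge1}|\lambda_j|$. Using $|\sin L\varphi|\le L|\sin\varphi|$, we get
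$$\sum_{j\ge1}|\lambda_j|\le1-T(x_*)\le2L^2x_*=\varepsilon/2 .$$
As $t_j\le1/12$, it follows that $\sum p_j\le\varepsilon$. Also,
$$\sum_{j\text{ even}}\mu_j\le n\Big(\frac{4L^2}{\varepsilon\omega}+\frac\varepsilon2\cdot\frac{4L^2}{3\omega}\Big)\le\frac{5nL^2}{\varepsilon\omega}=\frac{60AL^2}{\varepsilon}.$$
By the residue theorem, the difference in (1) equals
$$\frac1{2\pi i}\oint_{|z|=3\omega}\frac{q(z)}z\prod_{j=0}^L\frac{-t_j}{z-t_j}\,dz .$$
Each factor of the product has modulus at most $1/2$. ∎

Fix a $k$-query procedure and a set $\mathcal B$ of transcripts. Let $\Phi(\ell)$ be the probability of $\mathcal B$ when the procedure is run on a fixed function $\ell$.

**Lemma A.2.** *Let $\ell\ge0$ be bounded.*

*(a) If $u:\Theta\to[-1,1]$, then $v(t)=\Phi(\ell\,(1+tu))$ extends analytically to $|t|\le\kappa$, where it satisfies $|v(t)|\le3\Phi(\ell)$.*

*(b) The derivative $D_\ell u=v'(0)$ is linear in $u$ and commutes with integration of uniformly bounded families of functions $u$. It satisfies $|D_\ell u|\le3\|u\|_\infty/\kappa$. If $\|u\|_\infty\le\kappa/2$, then*
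$$|\Phi(\ell\,(1+u))-\Phi(\ell)-D_\ell u|\le6\|u\|_\infty^2/\kappa^2 .$$

*Proof.* Run the procedure on $\ell$. Let $\Lambda_i$, $\theta_i$ and $\xi_i$ be the measure, draw and noise of query $i$. Put
$$g_i=\frac{\int u\,\ell\,d\Lambda_i}{\int\ell\,d\Lambda_i},\qquad s_i=\frac{\log(1+tg_i)}{\eta}.$$
For real $|t|\le\kappa$, replacing $\ell$ by $\ell(1+tu)$ tilts the draw and shifts the returned value by $\eta s_i$. The new transcript therefore has density
$$W_t=\prod_{i=1}^k\frac{1+tu(\theta_i)}{1+tg_i}\cdot\frac1{\cosh s_i-\tanh\xi_i\,\sinh s_i}$$
with respect to the old one. A query with zero integral has the same answer in both runs and contributes the factor $1$. Thus $v(t)=\mathbb E[\mathbb 1_{\mathcal B}W_t]$.

Now let $t$ be complex with $|t|\le\kappa\le1/(4k)$. The product of the first fractions has modulus at most $\big(\frac{1+\kappa}{1-\kappa}\big)^k\le5/3$. Next, $|s_i|\le\kappa/(\eta(1-\kappa))\le1/(3k)$, and
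$$|\cosh s_i-\tanh\xi_i\sinh s_i-1|\le e^{|s_i|}-1 .$$
By convexity of $x\mapsto-\log(2-e^x)$, the product of the second fractions has modulus at most $(2-e^{1/(3k)})^{-k}\le(2-e^{1/3})^{-1}<1.7$. Hence $|W_t|\le3$. The same estimates show that $W_t$ is analytic and uniformly bounded on a slightly larger disc. This proves (a).

Differentiating at zero gives
$$D_\ell u=\mathbb E\Big[\mathbb 1_{\mathcal B}\sum_i\Big(u(\theta_i)-g_i+\frac{g_i\tanh\xi_i}{\eta}\Big)\Big].$$
This is linear in $u$, and Fubini's theorem applies to it. The two bounds in (b) are Cauchy's estimates. ∎

**Proof of Theorem 3.1.** Part (i) is contained in Lemma A.1.

For (ii), the points of $\widetilde{\mathcal D}$ with different marks form independent Poisson processes. Those with mark $1$ have intensity $np_*(1+f_\theta)G$, where $p_*=1-\sum p_j\ge1-\varepsilon$. For odd $j$ we have $\mu_j=np_j(1-t_j)/t_j$. So the points with mark $t_j$ have intensity
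$$(np_jr_\theta+\mu_j)\,G=\frac{np_j}{t_j}\,(1+t_jf_\theta)\,G .$$
Relative to $f\equiv0$, the likelihood is the product of the factors $1+tf_\theta(x)$ times $\exp\{-n(p_*+\sum p_j)Gf_\theta\}$. This is $\widetilde\ell$.

For (iii), fix $\mathcal D^\circ$ and let $\ell_0$ be the product of its factors. Write $f_x$ for the function $\theta\mapsto f_\theta(x)$, so that $|f_x|\le K$. Write $\bar f$ for $\theta\mapsto Gf_\theta$.

*Step 1: splitting into blocks.* Let $M$ be a large integer. Let $U$ be the product of the factors $1+t_jf_x$ over independent processes $\mathrm{PPP}(\mu_jG/M)$ with $j$ even. Let $V$ be the corresponding product for odd $j$, multiplied by $e^{-n\bar f/M}$. With independent copies,
$$\widehat\ell\overset d=\ell_0U_1\cdots U_M,\qquad\widetilde\ell\overset d=\ell_0V_1\cdots V_M .$$

*Step 2: comparing one block.* Fix a bounded $\ell\ge0$ and set $v_x(t)=\Phi(\ell(1+tf_x))$. The $O(\cdot)$ terms below refer to $M\to\infty$ and are uniform in $\ell$. A block contains two or more points with probability $O(M^{-2})$, and $0\le\Phi\le1$. Hence
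$$\mathbb E\,\Phi(\ell U)=\Phi(\ell)+\frac1M\sum_{j\text{ even}}\mu_j\int\big(v_x(t_j)-v_x(0)\big)\,G(dx)+O(M^{-2}).$$
By Lemma A.2(b), multiplying any argument of $\Phi$ by $e^{-n\bar f/M}$ changes $\Phi$ by $O(1/M)$. At $\ell$ itself the change is $-(n/M)\int v_x'(0)\,G(dx)+O(M^{-2})$. Therefore
$$\mathbb E\,\Phi(\ell V)=\Phi(\ell)+\frac1M\int\Big[\sum_{j\text{ odd}}\mu_j\big(v_x(t_j)-v_x(0)\big)-nv_x'(0)\Big]G(dx)+O(M^{-2}).$$
Let $q_x(t)=(v_x(t)-v_x(0))/t$. Subtracting, and using the signs in Lemma A.1, we find
$$\mathbb E\,\Phi(\ell U)-\mathbb E\,\Phi(\ell V)=\frac nM\int\Big[q_x(0)-\sum_{j=0}^L\lambda_jq_x(t_j)\Big]G(dx)+O(M^{-2}).$$
By Lemma A.2(a), $q_x$ is analytic on $|t|\le\kappa/K=3\omega$. On the boundary of this disc, $|q_x|\le4\Phi(\ell)/(3\omega)$. By (1), the bracket is at most $8kK2^{-L}\Phi(\ell)/\eta$ in absolute value. Since $8A2^{-L}\le\delta$,
$$\big|\mathbb E\,\Phi(\ell U)-\mathbb E\,\Phi(\ell V)\big|\le\frac\delta M\,\Phi(\ell)+O(M^{-2}).\tag{2}$$

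*Step 3: replacing all blocks.* Let $a_i=\mathbb E\,\Phi(\ell_0U_1\cdots U_iV_{i+1}\cdots V_M)$. Apply (2) conditionally on all blocks except the $i$th. Omitting that block changes the expectation by $O(1/M)$, so
$$|a_i-a_{i-1}|\le\frac\delta M\min(a_i,a_{i-1})+O(M^{-2}).$$
Iterating gives $a_M\le e^\delta a_0+O(1/M)$ and $a_0\le e^\delta a_M+O(1/M)$. The numbers $a_M=\mathbb E\,\Phi(\widehat\ell)$ and $a_0=\mathbb E\,\Phi(\widetilde\ell)$ do not depend on $M$. Let $M\to\infty$. Since $\mathcal B$ was arbitrary, (iii) follows. ∎

**Lemma A.3.** *Let $S=\log(dQ_1/dQ_0)\in[-\infty,\infty]$, $\eta\le1/2$ and $c\in\mathbb R$. Let $\psi=\mathbb 1\{S+\eta(\xi_1-\xi_2)>c\}$, with independent query noises $\xi_1,\xi_2$. For every test $\phi$,*
$$Q_1(1-\psi)+e^cQ_0\psi\le(1+4\eta)\big[Q_1(1-\phi)+e^cQ_0\phi\big].$$

*Proof.* The bracket is at least $\int\min(dQ_1,e^cdQ_0)$, with equality for $\phi=\mathbb 1\{S>c\}$. Let $u=|S-c|$. We have $\mathbb Ee^{\pm\xi/2}=\sqrt2$, so $\psi$ disagrees with this optimal test with conditional probability at most $2e^{-u/(2\eta)}$. The probability is zero if $u=\infty$. For finite $u$, a disagreement costs
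$$|dQ_1-e^cdQ_0|=(e^u-1)\min(dQ_1,e^cdQ_0).$$
Bernoulli's inequality gives $(e^u-1)e^{-u/(2\eta)}\le2\eta$, and the claim follows. ∎

**Proof of Corollary 3.2.** For (a), use $\widetilde\ell$ in place of $\widehat\ell$. Then $\theta,\theta_1,\dots,\theta_k$ are i.i.d. given $\widetilde{\mathcal D}$, and the mean squared error is $(1+1/k)\,\mathbb E\operatorname{Var}(g(\theta)\mid\widetilde{\mathcal D})$. By Theorem 3.1(ii), the expected variance is at most the stated Bayes risk. By Theorem 3.1(iii), returning to $\widehat\ell$ multiplies nonnegative expectations by at most $e^\delta$.

For (b), apply Lemma A.3 to the two mixture laws of $\widetilde{\mathcal D}$. Any test at exposure $(1-\varepsilon)n$ can be run on a thinning of the points with mark $1$. Then apply Theorem 3.1(iii). ∎

**Proof of Theorem 3.3.** *Coverage.* Under $\theta_0$ and option (S), the $J+1$ statistics with their tie-breakers are i.i.d. The rank of $\tau_0$ is uniform, so the rejection probability is at most $\alpha$. Under option (T), extend each block indefinitely. Rejection sampling then gives exact draws from $F_{\theta_0}$, and the same argument applies. Truncating the blocks can only increase the count in step 7.

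*Cost.* Each of the $J+1$ statistics uses $\lceil nK/s^2\rceil$ pilot draws. It uses at most $120nKL^2/s^2$ further draws on average, where $L\le\lceil\log_2(16nK/s^2)\rceil$. Option (T) adds $J\lceil2nK\rceil$ draws.

*Power.* Write $\Lambda=\Lambda_{\theta_0}$, $\beta=\beta_m(\theta_0)$, $n'=(1-s)n$ and $\alpha'=\alpha-3s$. Put
$$\Delta=3s+\sqrt n\Big(h(\theta_0)+\int h\,d\Lambda\Big).$$
We show that the power is at least $\beta-8\Delta/\alpha-s$. This implies (ii), because $25s/\alpha=\varepsilon$. We may assume $\Delta<\alpha'$, since otherwise $\alpha\le2\Delta$ and the bound is negative.

*Step 1: the pilot.* Fix $\theta$. Let $Z=Gw_\theta$, $Z'=\max(Z,1/K)$ and $\widehat Z'=\max(\widehat Z_\theta,1/K)$. Then
$$H\big(w_\theta G/Z',\,r_\theta G\big)^2=\frac{Z\,(\sqrt{\widehat Z'}-\sqrt{Z'})^2}{Z'\widehat Z'}\le K\Big(\sqrt{\widehat Z_\theta}-\sqrt Z\Big)^2 .$$
The right side vanishes almost surely if $Z=0$. Otherwise its mean is at most $K\operatorname{Var}(\widehat Z_\theta)/Z\le s^2/n$, because $w_\theta^2\le w_\theta$.

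Two Poisson processes have Hellinger affinity $\exp(-H(\mu,\nu)^2/2)$, so their total variation distance is at most $H(\mu,\nu)$. Jointly with the pilot, $\mathrm{PPP}(n'F_\theta)$ and $\mathrm{PPP}(n'r_\theta G)$ are therefore within $s+\sqrt n\,h(\theta)$ in total variation. The same holds for any exposure at most $n$.

*Step 2: an ideal experiment.* In the ideal experiment we observe the pilot and the masked version of $\mathrm{PPP}(n'r_\theta G)$, and we compute $\tau$ from $\widetilde\ell$. Let $Q_0$ and $Q_1$ be its laws under $\theta_0$ and under $\theta\sim\Lambda$. Let $P_0$ and $P_1$ be the corresponding laws of the actual statistic.

Chebyshev's inequality gives $\mathbb P(M>n)\le1/(s^2n)\le s$. Combining this with Step 1 and Theorem 3.1(iii), the law of $\tau$ under $Q_i$ is within $\Delta$ of $P_i$ in total variation.

The law of the pilot does not depend on $\theta$. By Theorem 3.1(ii), the ideal statistic is thus $\log(dQ_1/dQ_0)+s(\xi_1-\xi_2)$.

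*Step 3: transferring the oracle.* The points with mark $1$ have exposure between $(1-2s)n$ and $n$. A Poisson variable with such a mean falls below $m\le(1-3s)n$ with probability at most $s$. Let $\phi^*$ apply the oracle test to $m$ of these points chosen at random, and accept if there are too few. By Step 1,
$$Q_0\phi^*\le\alpha+\Delta,\qquad Q_1\phi^*\ge\beta-\Delta .$$

*Step 4: a fixed threshold.* Order the pairs consisting of $\tau$ and its tie-breaker lexicographically. Choose a threshold test $\psi$ with $P_0\psi=\alpha'$, and let $c$ be its threshold for $\tau$. Then $Q_0\psi\ge\alpha'-\Delta>0$. This rules out $c=+\infty$, since $Q_0(\tau=+\infty)=0$. If $c=-\infty$, then $Q_1\psi=1$.

If $c$ is real, ties at $c$ have probability zero under $Q_0$ and $Q_1$. Apply Lemma A.3 to $\phi=\gamma\phi^*$, where
$$\gamma=\frac{\alpha'-\Delta}{(1+4s)(\alpha+\Delta)} .$$
Since $(1+4s)Q_0\phi\le Q_0\psi$, the lemma gives $Q_1\psi\ge Q_1\phi-4s$. Also $1-\gamma\le4s+3\Delta/\alpha$. In either case,
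$$P_1\psi\ge\beta-2\Delta-8s-3\Delta/\alpha\ge\beta-8\Delta/\alpha .$$

*Step 5: the rank test.* Under option (T), a block has too few acceptances with probability at most $2/n\le s$, by Chebyshev's inequality. So under either option, each calibration run independently exceeds the threshold or has too few acceptances with probability at most $\alpha-2s$.

The number of such runs is at most $\alpha J-1$, except with probability $1/(4s^2J)\le s$. When this holds and $\psi=1$ on the observed data, $\theta_0$ is rejected. The power is therefore at least $\beta-8\Delta/\alpha-s$. ∎

**Proof of Corollary 3.4.** Let $o_\theta=dF_\theta/dG$ and $d(\theta)=H(F_\theta,\widehat o_\theta G)$. The Kullback–Leibler divergence is at least one minus the squared Hellinger affinity. For Bernoulli laws with odds $o$ and $\widehat o$, this lower bound equals
$$\frac{(\sqrt o-\sqrt{\widehat o})^2}{(1+o)(1+\widehat o)}.$$
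Training events have law $\frac12(1+o_\theta)G$. Integrating gives $\int d^2\,d\pi\le2(1+K)\mathcal E\le4K\mathcal E$.

Let $\zeta=G\widehat o_\theta$. The measure in the definition of $h(\theta)$ is $\widehat o_\theta G/\max(\zeta,1)$. Its distance from $\widehat o_\theta G$ is at most $|\sqrt\zeta-1|\le d(\theta)$. Hence $h\le2d$, and $\int h\,d\pi\le4\sqrt{K\mathcal E}$. Now integrate Theorem 3.3(ii) over $\theta_0\sim\pi$. For exact odds, do the same with $h=0$. ∎

**Proof of Theorem 3.5.** Choose $\varepsilon<1/5$ so small that
$$2(1-5\varepsilon)\,\alpha^{1/(1-\varepsilon)}-\alpha^2>\alpha .$$
Let $m=\lfloor(1-\varepsilon)n\rfloor$, and define $q$ by $(1-q)^m=\alpha$. Put $p=6\log(1/\varepsilon)/(nK)$.

Take $\mathcal X=\{0,1,2,1',2'\}$, $\Theta=\{0,1,2\}$, $\theta_0=0$, and $\Lambda_0$ uniform on $\{1,2\}$. Let $w_0$ be the indicator of $\{0,1,2\}$. For $j=1,2$, let $w_j$ equal $2/K$ on $\{0,1,2\}\setminus\{j\}$, equal $1$ at $j'$, and vanish elsewhere.

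Let $G_0$ give masses $1-2q,\,q,\,q$ to $0,1,2$, and let $G_j=(1-p)G_0+p\,\delta_{j'}$. For large $n$, all three reference laws are admissible. Each of them gives $F_0=G_0$.

Under $G_1$, consider the test that rejects when $m$ events include $1'$ or omit $2$. It has level $\alpha$, and power $1$ against $\theta=2$. For large $n$ we have $F_1(1')\ge pK/3$ and $m\ge n/2$, so its power against $\theta=1$ is at least $1-\varepsilon$. Thus $\beta_m(0)\ge1-\varepsilon$. The given test must then have average power at least $1-2\varepsilon$, and hence power at least $1-4\varepsilon$ against $\theta=2$.

Suppose that the test always uses fewer than $\varepsilon/p$ draws in expectation. Let $\mathcal A_j$ be the event that the $n$ observations omit $j$. Under $G_1$ and $\theta=2$, the data have law $G_0^n(\cdot\mid\mathcal A_2)$. Keep these data, and couple draws from $G_1$ and $G_0$ so that each pair differs independently with probability $p$. The test meets a discrepancy with probability at most $\varepsilon$. So, when its draws come from $G_0$, it rejects with probability at least $1-5\varepsilon$ given $\mathcal A_2$. By symmetry the same holds given $\mathcal A_1$.

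We have $G_0^n(\mathcal A_j)=\alpha^{n/m}$ and $G_0^n(\mathcal A_1\cap\mathcal A_2)=(1-2q)^n\le\alpha^2$. The size of the test under $G_0$ is therefore at least
$$2(1-5\varepsilon)\,\alpha^{n/m}-\alpha^2 .$$
This exceeds $\alpha$ for large $n$, a contradiction. The theorem holds with $c=\varepsilon/(6\log(1/\varepsilon))$. ∎

## B. Toy Examples

**Proof of Proposition 4.1.** Let $S=n^{-1/2}\sum z_i$ and $\Pi_\pm=\prod(1\pm az_i/\sqrt n)$, taken over the observed events. Then $S$ is asymptotically normal with unit variance. Its mean is $0$ under the null, $a$ under $+$, and $-a$ under every other alternative. The two-sided test based on $S$, applied to $\lfloor(1-\varepsilon)n\rfloor$ events, proves the last claim.

We also have $\log\Pi_\pm=\pm aS-a^2/2+o_P(1)$. Suppose a statistic equals $\Pi_-+o_P(1)$ under both the null and $+$, after a positive rescaling that does not depend on the observed data. Its exact critical value then converges in probability, and the test asymptotically rejects when $S$ is below the normal $\alpha$-quantile. Its limiting power against $+$ is less than $\alpha$, which gives the stated bound. It remains to check this form.

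(a) The Bayes factor is $\frac12(\Pi_++e^{nb_n}\Pi_-)$. The `ACORE` test rejects for large values of $\max(1,\Pi_+,e^{nb_n}\Pi_-)$. Both have the required form.

(b) With probability tending to one, all $n+N$ indices $i$ are distinct. On that event, averaging over $\sigma$ removes the factors $1+\sigma_i/2$ at the observed events. The plug-in Bayes factor becomes $\frac12(c_+\Pi_++c_-\Pi_-)$, with
$$c_+=\Big(1+\frac{a\bar z}{\sqrt n}\Big)^{-n},\qquad c_-=\mathbb E_\sigma\Big[\frac1N\sum_{j=1}^Nu_j\Big(1+\frac{\sigma_j}2\Big)\Big]^{-n}.$$
Here $\bar z$ is the mean sign in the table, $u_j\ge1/2$ is the value of $1-az/\sqrt n$ at its $j$th draw, and the $\sigma_j$ are independent signs. Since $y^{-n}\ge e^{-n(y-1)}$,
$$\log\frac{c_-}{c_+}\ge N\log\cosh\frac n{4N}-3a\sqrt n\,|\bar z| .$$
The first term is at least a constant times $\min(n,n^2/N)$. The second is $O_P(\sqrt{n/N})$. Hence $c_-/c_+\to\infty$ in probability, as required. ∎

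## C. Signal Detection in High Energy Physics

**Proof of Theorem 5.1.** Let $a=m/n$ and $b=m/N$, so that $b=\rho(1-a)/K^2$. Then $b(K-1)<1$, and all factors of $E$ are positive. Under the null, the integrand of $E$ has mean $\exp(naGf_\vartheta-NbGf_\vartheta)=1$.

For the comparison, let $\Psi(\ell)=\log\int\ell\,d\Lambda$. Split each integrand into $M$ i.i.d. blocks, as in the proof of Theorem 3.1. Let $U$ be a block for $E$ and $V$ a block for $\mathrm{BF}_m$, both generated under $\theta$. Each point changes $\Psi$ by a bounded amount, so blocks with two or more points contribute $O(M^{-2})$. Uniformly in bounded positive $\ell$,
$$\mathbb E\,\Psi(\ell U)-\mathbb E\,\Psi(\ell V)=\frac1M\int I\,dG+O(M^{-2}),$$
where
$$I=nr_\theta\log(1+ag)+N\log(1-bg)-mr_\theta\log(1+g)+mg$$
and $g(x)=\int f_\vartheta(x)\,\ell\,d\Lambda\big/\int\ell\,d\Lambda\in[\rho-1,K-1]$.

Using $\log(1+tg)=\int_0^1 tg/(1+ytg)\,dy$, we can write
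$$I=mg^2\int_0^1y\Big[\frac{r_\theta(1-a)}{(1+ayg)(1+yg)}-\frac b{1-byg}\Big]dy .$$
The bracket increases in $r_\theta$ and decreases in $yg$. At $r_\theta=\rho$ and $yg=K-1$, it is nonnegative exactly when
$$K\big(1-b(K-1)\big)\ge1+a(K-1).$$
This holds because $Kb\le1-a$. Hence $I\ge0$. Replacing the blocks one at a time and letting $M\to\infty$ proves the inequality.

For sharpness, let $G$ be uniform on $\{\pm1\}$, and take the single alternative $r(x)=1+ux$ with $u$ small. Consider the null with background
$$G'=\Big(1+\frac{n}{n+N}\,ux\Big)G .$$
Suppose $E'\ge0$ has mean at most $1$ under this null. By Jensen's inequality, $\mathbb E_\theta\log E'$ is at most the Kullback–Leibler divergence of the law of $(\mathcal D,\mathcal T)$ under the alternative from its law under this null. As $u\to0$, this divergence is
$$\frac{nN}{n+N}\cdot\frac{u^2}2\,(1+o(1)).$$
On the other hand, $\mathbb E_\theta\log\mathrm{BF}_m=\frac12mu^2(1+o(1))$. The inequality therefore fails for small $u$ whenever $m>nN/(n+N)$. ∎
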